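\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}

\begin{document}

\title[Null Functions for the Horospherical Transform]{Null Functions for the Horospherical Transform in Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Euclidean and hyperbolic spaces an integrable function is determined by its integrals over horospheres. It was not known whether this remains true on every Cartan--Hadamard manifold. We show that it does not. For each $n\ge 12$ we construct a real-analytic, rotation-invariant metric of negative curvature on $\R^n$ which carries nonzero smooth functions, decaying at any preassigned power rate, with zero integral over every horosphere. These null functions are dense in $C^\infty$. It follows that the Cram\'er--Wold theorem fails for Busemann functions. The proof combines Abel's integral equation with an iteration over a lacunary sequence of spherical shells.
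\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Cartan--Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature. As a rule, $X$ has no totally geodesic hypersurfaces. It always has \emph{horospheres}, the level sets of the Busemann functions. In Euclidean space these are the hyperplanes, and in the hyperbolic space $\mathbb H^n$ they are the classical horospheres. Every unit tangent vector is the inner normal of exactly one horosphere, so horospheres are the natural replacement for hyperplanes in variable curvature.

The \emph{horospherical transform} $\HH f$ is the collection of integrals of a function $f$ over all horospheres. On $\mathbb H^n$ it was inverted for test functions by Gelfand, Graev, and Vilenkin \cite{GGV}. Rubin \cite{Ru} inverted it on $L^p(\mathbb H^n)$ for $1\le p<2$, which is the whole range in which it exists; see also Bray and Rubin \cite{BR}. Helgason \cite{H} developed the theory for symmetric spaces of noncompact type, and the associated Fourier inversion formula has been extended to harmonic manifolds of purely exponential volume growth \cite{BKP}. All this work depends on symmetry or on harmonicity.

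Without such structure the first question is whether $\HH$ is injective at all. On $L^1(X)$ this is the question of the Cram\'er--Wold theorem \cite{CW}: is a finite measure determined by the distributions of the Busemann functions, or equivalently by the masses of horoballs? It was left open by Bonet, Drumetz, and Courty \cite{BDC}, whose horospherical sliced Wasserstein discrepancy is a distance exactly when the answer is affirmative. The general injectivity theorems for Radon transforms over hypersurfaces \cite{BQ, HZ} treat compactly supported functions and analytic or generic families, and do not decide it.

We prove that the answer is negative in every dimension $n\ge12$. Given $\nu\ge1$, we construct a real-analytic, rotation-invariant metric of negative curvature on $\R^n$, uniformly as close to the Euclidean metric as we wish, with the following property. Every polynomial coincides, on any given ball, with a smooth function $f(z)=O(|z|^{-n-\nu})$ whose integral over every horosphere converges absolutely and equals zero. Moreover, every Schwartz function of one variable is the horospherical transform of a radial function of this class. Thus the symmetry in the horospherical distance, on which the inversion formulas in $\R^n$ and $\mathbb H^n$ rely, disappears completely.

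Here is the mechanism, in informal terms. Consider a radial layer of density at distance $R$ from the origin which oscillates with frequency about $R$. It is normally detected only by the horospheres tangent to it, with amplitude $R^{-(n-1)/2}$. Just inside the layer we place a thin spherical ripple in the curvature, too weak to change its sign. The ripple displaces each horosphere along a whole $(n-2)$-dimensional sphere and produces a second signal, of amplitude $R^{-5}$ in every dimension. Negative curvature directs this signal to the horospheres which meet the earlier layers. If $(n-1)/2>5$, each layer can therefore cancel the data left by the preceding one and leave smaller data of its own.

The known examples of non-uniqueness for Radon transforms are of two other kinds. Those of Zalcman \cite{Z} and of Armitage and Goldstein \cite{AG} use functions which are not integrable on $\R^n$. Those of Markoe and Quinto \cite{MQ}, Boman \cite{Bo}, and Goncharov and Novikov \cite{GN} use a weight which is fitted to the function. We borrow from \cite{Bo, GN} the idea of assembling a null function from layers of increasing frequency. In our problem there is no weight to choose, since the hypersurfaces and their measures both come from one function of one variable. The use of Abel's equation to relate a rotation-invariant metric to its geodesics goes back to Herglotz and Wiechert; see \cite[Chapter 2]{PSU}.

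\smallskip
{\bf Plan of the paper.} In Section 2 we construct the metric and compute its Busemann functions. In Section 3 we split the horospherical transform near each ripple into two parts, invert one, and estimate the other. Section 4 contains the iteration and the main results, Theorem \ref{main} and Corollary \ref{cw}.

\section{Preliminaries}

\subsection{Basic Definitions}

Fix a point $o\in X$. The Busemann function of a unit vector $\xi\in T_oX$ is
\[
B_\xi(z)=\lim_{s\to\infty}\,[\,d(z,\exp_o s\xi)-s\,].
\]
It is of class $C^2$, and $-\nabla B_\xi(z)$ is the initial velocity of the unique geodesic ray from $z$ which stays within bounded distance of the ray $\exp_o s\xi$; see \cite{HI}. We set
\[
(\HH f)(\xi,t)=\int_{B_\xi=t}f\,dS,\qquad t\in\R,
\]
where $dS$ is the Riemannian area. By the coarea formula, if $f\in L^1(X)$, then $(\HH f)(\xi,\cdot)$ is the density of the image of $f\,d\mathrm{vol}$ under $B_\xi$. A \emph{null function} is a continuous function which is absolutely integrable over every horosphere and satisfies $\HH f\equiv0$.

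We write $\la t\ra=1+|t|$. The relation $F\lesssim G$ means $|F|\le CG$, and $F\asymp G$ means $C^{-1}G\le F\le CG$. The constants may depend on the metric, on the parameters $n,\nu,\ell,N,A$ introduced below, and on the order of the derivative being estimated. They never depend on the shell index $j$ or on the frequencies $\mu,\lambda$. We fix a cutoff $\vartheta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-\frac14,\frac14]$.

Given a smooth function $q$ on $[0,\infty)$, put
\[
\rho(v)=1-vq(v),\qquad p(v)=-2\rho'(v)=2(vq)'.
\]
In polar coordinates $z=u\omega$ on $\R^n$ we consider the metric
\begin{equation}\label{metric}
g=\rho^2du^2+u^2d\omega^2=|dz|^2-q\,(1+\rho)\,(z\cdot dz)^2 .
\end{equation}
Here and below, $\rho,p,q$ without an argument are evaluated at $v=u^2$. The distance to the origin is $r(u)=\int_0^u\rho(s^2)\,ds$. By the standard formulas for a warped product, the sectional curvatures lie between the radial and tangential values
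\begin{equation}\label{curv}
-p/\rho^{3}\qquad\text{and}\qquad -q(1+\rho)/\rho^{2}.
\end{equation}

\subsection{Construction of the Metric}

Fix $n\ge12$ and $\nu\ge1$, and set
\[
\beta=\frac1{6\nu+60},\qquad \eta=\frac{\beta^3}8,\qquad \sigma=\frac{1+\beta}2 .
\]
Let $P_\ell$ be the Gegenbauer polynomial of degree $\ell$ for $S^{n-1}$, normalized by $P_\ell(1)=1$, and let $w_\ell(\theta)=P_\ell(\cos\theta)\sin^{n-2}\theta$. For $0<a<1$ and integers $d\ge0$ put
\begin{align*}
I_{\ell,d}(a)&=\int_0^\pi\big(-\cos\min(\theta/a,\pi)\big)^d\,w_\ell(\theta)\,d\theta\\
&=\int_0^\pi w_\ell(\theta)\,d\theta+a\int_0^\pi[(-\cos s)^d-1]\,w_\ell(as)\,ds .
\end{align*}
If $d\ge1$, the last term is analytic in $a$ and is asymptotic to a negative multiple of $a^{n-1}$ as $a\to0$. Hence we can choose $a\in[\frac12,1)$, arbitrarily close to $1$, so that
\begin{equation}\label{generic}
w_\ell(\pi a/2)\ne0,\qquad I_{\ell,d}(a)\ne0\qquad(\ell\ge0,\ d\ge1).
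\end{equation}

Next fix $\chi\in C_c^\infty(-1,0)$ with $\chi\ge0$ and $\int\chi=1$, and define
\[
q_*(v)=-\frac4\pi\int_0^\infty\chi''(s^2+v)\,ds,\qquad v\in\R .
\]
This function vanishes for $v\ge0$ and satisfies
\begin{equation}\label{abel}
\int_0^\infty q_*(s^2+Y)\,ds=\chi'(Y),\qquad q_*^{(b)}(v)\lesssim\la v\ra^{-5/2-b}.
\end{equation}
The first relation is Abel's inversion formula, and follows by passing to polar coordinates in the double integral. The second holds because, for $v<-1$, integration by parts gives $q_*(v)=-\frac3{2\pi}\int\chi(s)(s-v)^{-5/2}ds$.

Given $R_0\ge2$, define the radii of the shells and the ripples by
\begin{equation}\label{radii}
R_{j-1}=R_j^{1-\beta-\eta},\quad e_j=R_j^{-4-2\beta},\quad q_j(v)=e_j\,q_*(v-R_j^2)\quad(j\ge1).
\end{equation}
We take $R_0$ so large that $R_{j}\ge3R_{j-1}$ for all $j$. For any function $q_j$ we write $p_j=2(vq_j)'$.

\begin{lemma}\label{Lmetric}
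If $R_0$ is large enough, there is $q_0\in C^\infty[0,\infty)$ with
\begin{equation}\label{base}
q_0^{(b)}(v)\lesssim\la v\ra^{-1-b},\qquad p_0^{(b)}(v)\lesssim\la v\ra^{-1-\beta/2-b}\qquad(b\ge0)
\end{equation}
such that $q=\sum_{j\ge0}q_j$ is real-analytic, $\rho(\infty)=a$, and
\begin{equation}\label{ppos}
\tfrac12\bar p\le p\le2\bar p,\qquad \bar p(v)=\beta(1-a)(1+v)^{-1-\beta/2}.
\end{equation}
The metric \eqref{metric} is then real-analytic and complete, and
\begin{equation}\label{geom}
a^2|dz|^2\le g\le|dz|^2,\qquad -\frac{12(1-a)}{1+|z|^2}\le\operatorname{sec}<0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\bar q(v)=(1-a)[1-(1+v)^{-\beta/2}]/v$ is smooth for $v>-1$, satisfies \eqref{base}, and has $2(v\bar q)'=\bar p$. The series $\sum_{j\ge1}q_j$ converges uniformly with all derivatives. On $[0,\infty)$ the functions $vq_j$ and $p_j$ are $O(e_jR_j^2)$ and vanish for $v\ge R_j^2$. Therefore $v\sum_{j\ge1}q_j(v)\to0$ as $v\to\infty$, and $|p_j|\le CR_j^{-\beta}\bar p$ with $C$ independent of $R_0$. For large $R_0$ we get $\sum_{j\ge1}|p_j|\le\bar p/4$.

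Whitney's approximation theorem (\cite{W}, \cite[Theorem 1.6.5]{N}) states that, if $F$ is smooth and $\epsilon>0$ is continuous on an open set, then there is a real-analytic $\tilde F$ with $|(\tilde F-F)^{(b)}(v)|<\epsilon(v)$ for all $b\le1/\epsilon(v)$. Apply it on $(-\frac12,\infty)$ to $F=\bar q+\sum_{j\ge1}q_j$, with $\epsilon(v)=\epsilon_0e^{-|v|}$ and $\epsilon_0$ small. Then $q_0=\bar q+\tilde F-F$ has the required properties.

Thus $\rho$ decreases from $1$ to $a$. Since $q(v)=(1-\rho(v))/v=\frac12\int_0^1p(sv)\,ds$, we have $0<q\le2(1-a)/(1+v)$ and $q\asymp\la v\ra^{-1}$. Now \eqref{geom} follows from \eqref{metric} and \eqref{curv}.
\end{proof}

From now on, $X$ is $\R^n$ with this metric and $o$ is the origin.

\subsection{Horospherical Coordinates}

Fix $\xi\in S^{n-1}$ and write
\[
z=u(\xi\cos\theta+\omega'\sin\theta),\qquad \omega'\in S^{n-2}\subset\xi^\perp,\quad 0\le\theta\le\pi .
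\]
We parametrize the pairs $(u,\theta)$ by the points of an auxiliary half-plane,
\[
x=u\cos\alpha,\qquad y=u\sin\alpha,\qquad 0\le\alpha\le\pi,\qquad Y=y^2,
\]
as follows. Set
\begin{gather}
Q(x,Y)=\int_x^\infty q(s^2+Y)\,ds,\qquad Z(x,Y)=\int_x^\infty p(s^2+Y)\,ds,\notag\\
\theta=\alpha-yQ,\qquad J=\rho-xZ .\label{theta}
\end{gather}
Let $Q_j,Z_j$ be the same integrals of $q_j,p_j$. Integration by parts in $\int_x^\infty s\,\pd_s[q_j(s^2+Y)]\,ds$ gives
\begin{equation}\label{ZQ}
Z_j=Q_j-xq_j(u^2)+2Y\pd_YQ_j\qquad(j\ge0),
\end{equation}
and \eqref{abel} gives
\begin{equation}\label{Qj}
Q_j=e_j\chi'(Y-R_j^2)-\int_0^xq_j(s^2+Y)\,ds\qquad(j\ge1).
\end{equation}
Hence $Q=\sum Q_j$ and $Z=\sum Z_j$ are smooth for $Y\ge0$ and also satisfy \eqref{ZQ}. Since $\pd_Y\rho=-p/2=\pd_xZ/2$, there is a unique smooth function $B(x,Y)$ with
\begin{equation}\label{dB}
dB=-\rho\,dx-\tfrac12Z\,dY,\qquad B(0,0)=0 .
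\end{equation}

\begin{lemma}\label{Lbus}
We have $J\ge a$ and
\begin{gather}
\pd_x\theta=-\frac{\rho y}{u^2},\qquad \pd_y\theta=\frac{\rho x}{u^2}-Z,\qquad\pd_\alpha\theta=J,\label{dtheta}\\
dB=-\rho\cos\alpha\,du+y\,d\theta .\label{dB2}
\end{gather}
The map $(x,y)\mapsto(u,\theta)$ is a homeomorphism between the closed half-planes and a diffeomorphism for $y>0$. In these coordinates $B_\xi=B$.
\end{lemma}

\begin{proof}
Differentiating \eqref{theta} and using \eqref{ZQ} and $\pd_\alpha=x\pd_y-y\pd_x$, we get \eqref{dtheta}. Together with \eqref{dB} this gives \eqref{dB2}. If $x\le0$, then $J\ge\rho\ge a$. If $x>0$, then
\[
xZ\le\int_x^\infty s\,p(s^2+Y)\,ds=\rho-a,
\]
and again $J\ge a$. So on each half-circle $u=\mathrm{const}$ the angle $\theta$ increases from $0$ to $\pi$. This proves the assertion about the coordinates.

By \eqref{dtheta} and \eqref{dB2}, $|\nabla B|=1$ and $\pd_x=-\rho\nabla B$ off the axis. The lines $y=\mathrm{const}$ are therefore geodesics. For $x\ge0$ we have $0\le u\theta\le u\alpha\le\pi y/2$, so they stay within bounded distance of the ray $\theta=0$. Thus $\nabla B=\nabla B_\xi$ off the axis. Both functions are continuous and vanish at the origin, so they coincide.
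\end{proof}

On the half-circle of radius $u$, the function $B$ increases from $-r(u)$ to $r(u)$. Hence $u$ and $t=B$ can also serve as coordinates.

\section{The Horospherical Transform}

\subsection{Basic Properties}

Fix $\ell\ge0$ and write $w=w_\ell$. Define
\[
k(u,t)=\begin{cases}w(\theta)/y,&|t|<r(u),\\ 0,&|t|\ge r(u),\end{cases}
\qquad(\A m)(t)=\int_0^\infty k(u,t)\,m(u)\,du .
\]
Since $Q$ is bounded and $\sin\theta\le\sin\alpha+yQ$, we have
\begin{equation}\label{kbound}
|k|\le y^{-1}\sin\theta\le u^{-1}+C .
\end{equation}
In particular, $\A$ is bounded from $L^1(1,\infty)$ to the space of bounded functions with the supremum norm.

\begin{lemma}\label{Lbasic}
Let $f$ be continuous and $f(z)\lesssim\la|z|\ra^{-n-\nu}$. Then $f$ is absolutely integrable over every horosphere. If $f(u\omega)=f_1(u)\Y(\omega)$, where $\Y$ is a spherical harmonic of degree $\ell$, then for all $\xi$ and $t$,
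\begin{equation}\label{FH}
(\HH f)(\xi,t)=\Y(\xi)\,(\A m)(t),\qquad m(u)=|S^{n-2}|\,u^{n-1}\rho\,f_1(u).
\end{equation}
If $f\in C_c^\infty(X)$, then $(\HH f)(\xi,\cdot)\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
By \eqref{dB}, the profile of the horosphere $B=t$ is a smooth graph $x=x(t,Y)$, $Y\ge0$, along which $du=J\,dY/(2u\rho)$. By \eqref{dB2}, its element of length is $\rho\,du/\sin\alpha=J\,dy$. Hence
\[
dS=\rho\,u^{n-1}\,y^{-1}\sin^{n-2}\theta\,du\,d\omega'=(u\sin\theta)^{n-2}J\,dy\,d\omega'.
\]
The first expression and \eqref{kbound} give absolute convergence. They also give \eqref{FH}, because the mean of $\Y$ over the points at angle $\theta$ from $\xi$ is $P_\ell(\cos\theta)\Y(\xi)$. The last assertion follows from the second expression, since $u\cos\theta$ and $u\sin\theta$ are smooth functions of $(x,y)$ by \eqref{theta}.
\end{proof}

In particular, $\A$ maps $C_c^\infty(0,\infty)$ into $C_c^\infty(\R)$. Put $d_0=0$ if $\ell=0$, and $d_0=1$ otherwise.

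\begin{lemma}\label{Lmom}
If $\ell\ge1$, then $\int\A m\,dt=0$ for all $m\in L^1(0,\infty)$. For any $\ell\ge0$, $u_0\ge1$, and integer $A\ge2$, there are functions $m_d\in C_c^\infty(u_0,\infty)$ such that
\[
\int t^{d'}(\A m_d)(t)\,dt=\delta_{dd'},\qquad d_0\le d,d'<A .
\]
\end{lemma}

\begin{proof}
By \eqref{dB2},
\[
\int t^dk(u,t)\,dt=\int_0^\pi B^d\,w(\theta)\,d\theta=:M_d(u).
\]
For $d=0$ this is a constant, positive if $\ell=0$ and zero if $\ell\ge1$. This gives the first assertion. For the second, it suffices to show that the functions $M_d$, $d\ge d_0$, are linearly independent on $(u_0,\infty)$.

The substitution $s=y\cot\alpha'$ in $Q$ gives
\begin{equation}\label{theta2}
\theta=\int_0^\alpha\rho(Y/\sin^2\alpha')\,d\alpha'.
\end{equation}
Let $u\to\infty$. For fixed $\alpha\in(0,\pi)$ we get $\theta\to a\alpha$. By monotonicity, $\alpha\to\min(\theta/a,\pi)$ for fixed $\theta$. Since $B=-r(u)+u\int_0^\theta\sin\alpha\,d\theta$ and $r(u)/u\to a$, it follows that $B/u\to-a\cos\min(\theta/a,\pi)$ boundedly. Thus $u^{-d}M_d(u)\to a^dI_{\ell,d}(a)$, which is not zero for $d\ge d_0$ by \eqref{generic}.
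\end{proof}

\subsection{Geometry near a Shell}\label{near}

Fix an integer $N\ge8/\eta$. For the rest of this section $j$ is sufficiently large, and
\[
R=R_j,\qquad D=R^{1-\beta},\qquad L=R_{j-1}=DR^{-\eta}.
\]
We work in the region $\Omega=\{(x,Y):Y\ge0,\ R\le u\le2R\}$. On $\Omega$ put
\[
\chi_i=\begin{cases}e_i\chi(Y-R_i^2),&x<0,\\0,&x\ge0,\end{cases}\qquad 1\le i\le j .
\]
These functions are smooth on $\Omega$, because $Y\ge R^2$ when $x=0$. A prime on $\chi_i$ means $\pd_Y$. Since $q_i(v)=0$ for $v\ge R^2$ and $1\le i\le j$, the relations \eqref{abel} and \eqref{ZQ} give
\begin{equation}\label{old}
Q_i=2\chi_i',\qquad Z_i=2\chi_i'+4Y\chi_i''\qquad\text{on }\Omega,\quad1\le i\le j .
\end{equation}
For $i>j$, the relations \eqref{ZQ} and \eqref{Qj} give
\begin{equation}\label{future}
Q_i=-\int_0^xq_i(s^2+Y)\,ds,\qquad Z_i=-\int_0^xp_i(s^2+Y)\,ds\qquad\text{on }\Omega .
\end{equation}
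By \eqref{abel}, the $b$-th derivatives of $\sum_{i>j}q_i$ and $\sum_{i>j}p_i$ are $O(R^{-9-2b})$ on $[0,4R^2]$. In particular,
\begin{equation}\label{smooth}
q^{(b)}(v)\lesssim R^{-2-2b},\qquad p^{(b)}(v)\lesssim R^{-2-\beta-2b}\qquad(R^2\le v\le4R^2).
\end{equation}

We now switch off the $j$-th ripple gradually. For $0\le s\le1$ define on $\Omega$
\begin{gather*}
Q^s=Q-(1-s)Q_j,\qquad Z^s=Z-(1-s)Z_j,\\
B^s=B-(1-s)(\chi_j-2Y\chi_j'),\qquad\theta^s=\alpha-yQ^s,\qquad J^s=\rho-xZ^s .
\end{gather*}
By \eqref{old}, these functions satisfy \eqref{dB}, \eqref{dtheta}, and \eqref{dB2}, and they agree with the original ones near $Y=0$. Also $J^s-J\lesssim R^3e_j\le R^{-1}$, so $J^s\ge J/2\ge1/4$. Consequently,
\begin{equation}\label{angles}
\theta^s\ge\alpha/4,\qquad\pi-\theta^s\ge(\pi-\alpha)/4,
\end{equation}
and $(u,t)$, with $t=B^s$, are smooth coordinates on $\Omega$ ranging over $R\le u\le2R$, $|t|\le r(u)$. By \eqref{dB}, the coordinate vector fields are
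\begin{equation}\label{fields}
\pd_t=\frac1{J^s}\,(-\pd_x+2x\,\pd_Y),\qquad\pd_u=\frac u{J^s}\,(-Z^s\pd_x+2\rho\,\pd_Y).
\end{equation}
Define $k^s$ and $\A^s$ like $k$ and $\A$, with $\theta^s,B^s$ in place of $\theta,B$. For $m\in C_c^\infty(R,2R)$ we have $\A^1m=\A m$. We call $\A^0$ the \emph{background operator} and $\A-\A^0$ the \emph{shell operator}.

The background still contains the earlier ripples. They lie in the set
\[
\Sigma=\{(x,Y)\in\Omega:\ x<0,\ R_i^2-1\le Y\le R_i^2\ \text{ for some }1\le i<j\}.
\]
Let
\[
H=1+Y+\max(x,0)^2,\qquad\kappa=\begin{cases}1&\text{on }\Sigma,\\1/H&\text{on }\Omega\setminus\Sigma.\end{cases}
\]
Given a positive function $W$ on $\Omega$, we write $F\in\Sy(W)$ if $\pd_x^i\pd_Y^bF\lesssim W\kappa^b$ pointwise for all $i,b\ge0$. By the Leibniz and chain rules, $\Sy(W_1)\Sy(W_2)\subset\Sy(W_1W_2)$, and entire functions act on $\Sy(1)$. If $F\in\Sy(W)$ and $F\asymp W$, then $1/F\in\Sy(1/W)$.

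\begin{lemma}\label{Lsymb}
We have $Q^0\in\Sy(H^{-1/2})$ and $Z^0\in\Sy(H^{-\sigma})$. In the coordinates $(u,t)$ with $t=B^0$, the function $c=\cos\theta^0$ satisfies
\begin{equation}\label{cos}
\pd_u^i\pd_t^b\,c\lesssim\begin{cases}1&\text{on }\Omega\setminus\Sigma,\\R^{(1-\beta^2)(i+b)}&\text{on }\Sigma.\end{cases}
\end{equation}
Furthermore, $1-c^2\asymp1$ on $\Sigma$.
\end{lemma}

\begin{proof}
We use the elementary relation
\begin{equation}\label{elem}
\int_x^\infty(1+s^2+Y)^{-\gamma}\,ds\asymp H^{1/2-\gamma},\qquad\gamma>1/2,
\end{equation}
and the bound $H\lesssim R^2$. Since $\pd_xQ^0=-q$ and $\pd_xZ^0=-p$, derivatives involving $x$ are controlled by \eqref{smooth}. For pure $Y$-derivatives, the terms $Q_0,Z_0$ are controlled by \eqref{base} and \eqref{elem}, and the terms with $i>j$ by \eqref{future}. The terms with $1\le i<j$ have disjoint supports in $\Sigma$, and there all their derivatives are $O(e_iR_i^2)=O(H^{-1})$. This proves the first assertion.

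Clearly $x,u\in\Sy(R)$, $Y\in\Sy(H)$, and $\rho\in\Sy(1)$. Hence $J^0\in\Sy(1+RH^{-\sigma})$. We claim that $J^0\asymp1+RH^{-\sigma}$. If $x\ge-R/2$, then $H\asymp R^2$, and it suffices to recall that $J^0\ge1/4$. If $x\le-R/2$, then $2J^0\ge\rho+RZ/2$, while $Z\asymp H^{-\sigma}$ by \eqref{ppos} and \eqref{elem}. The claim follows, and so
\[
\frac1{J^0},\ \frac{uZ^0}{J^0}\in\Sy(1),\qquad\frac x{J^0},\ \frac{u\rho}{J^0}\in\Sy(H^\sigma).
\]
Thus both fields \eqref{fields} map $\Sy(W)$ into $\Sy(\Lambda W)$, where $\Lambda=1+\kappa H^\sigma$. Off $\Sigma$ we have $\Lambda\le2$. On $\Sigma$ we have $\Lambda\lesssim L^{1+\beta}\le R^{1-\beta^2}$. Now
\[
c=\frac xu\cos(yQ^0)+\frac{YQ^0}u\cdot\frac{\sin(yQ^0)}{yQ^0}.
\]
The two trigonometric factors are entire functions of $Y(Q^0)^2\in\Sy(1)$, and $x/u$ and $YQ^0/u$ belong to $\Sy(1)$. Hence $c\in\Sy(1)$, which gives \eqref{cos}.

Finally, on $\Sigma$ we have $\theta^0=\theta\ge\pi/8$ by \eqref{angles}, and
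\[
\pi-\theta\ge yQ\ge y\int_0^\infty q(s^2+Y)\,ds\asymp1,
\]
because $y\ge1$ and $q\asymp\la v\ra^{-1}$.
\end{proof}

\subsection{The Shell Operator}

Let $\PP_i$ be the space of smooth functions $E$ which are supported in $|t|\le3R_i$ and satisfy $\int t^bE\,dt=0$ for $0\le b\le N$. For $1\le b\le N+1$, let $E^{(-b)}$ be the compactly supported $b$-th antiderivative of $E$. For $1/R_i\le\mu\le R_i$ put
\[
\|E\|_{i,\mu}=\max\Big\{\max_{0\le b\le2N^2}R_i^{-b}\|E^{(b)}\|_\infty,\ \max_{1\le b\le N+1}\mu^b\|E^{(-b)}\|_\infty\Big\}.
\]
This norm is adapted to functions whose frequencies lie between $\mu$ and $R_i$. For densities we use a similar notion. Let $1/R\le\lambda\le R$. We say that $m\in C_c^\infty(R,2R)$ is \emph{of class $(\Theta,\lambda)$} if
\begin{gather}
\|m^{(b)}\|_\infty\le\Theta R^{(1-\eta)b},\qquad0\le b\le2N,\label{m1}\\
\Big|\int m\,\Phi\,du\Big|\le\Theta R^{1-\eta N}\max_{0\le b\le N}\lambda^{-b}\|\Phi^{(b)}\|_\infty,\qquad\Phi\in C^\infty[R,2R].\label{m2}
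\end{gather}
The next lemma inverts the shell operator. Note that the lowest frequency rises from $\mu$ to $\mu R^{\beta-\eta}$.

\begin{lemma}\label{Lshell}
Let $1/L\le\mu\le L$ and $\lambda=\mu R^{\beta-\eta}$. There is a linear map $E\mapsto m$ from $\PP_{j-1}$ to $C_c^\infty(R,2R)$ with the following property. If $\|E\|_{j-1,\mu}\le1$, then $m$ is of class $(CR^{6+2\beta}/\mu,\lambda)$, and
\[
(\A-\A^0)m=E+G_0,
\]
where $G_0$ is supported in $|t|\le R$ and $G_0^{(b)}\lesssim R^{b+2-\eta N}$ for $0\le b\le N$.
\end{lemma}

\begin{proof}
{\it Step 1. An exact formula.} For $|t|<r(u)$ we have $\int_{-\infty}^tk^s\,dt'=\int_0^{\theta^s}w\,d\theta$. For other $t$ the left-hand side is independent of $s$. At fixed $(x,Y)$,
\[
\pd_s\theta^s=-2y\chi_j',\qquad\pd_sB^s=\chi_j-2Y\chi_j'.
\]
On a half-circle $dB^s=y\,d\theta^s$. Hence the derivative of $\theta^s$ in $s$ at fixed $(u,t)$ is
\[
-2y\chi_j'-y^{-1}(\chi_j-2Y\chi_j')=-\chi_j/y .
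\]
Along the curve $B^s=t$ we have $du=J^s\,dY/(2u\rho)$. It follows that $(\A-\A^0)m=\pd_t\T m$, where
\begin{equation}\label{T}
(\T m)(t)=-\int_0^1ds\int_{B^s=t}\frac{w(\theta^s)\,J^s}{2yu\rho}\,\chi_j\,m(u)\,dY .
\end{equation}

{\it Step 2. Localization.} By \eqref{dB}, \eqref{ppos}, and \eqref{elem},
\[
t_*:=B(0,R^2)=-\tfrac12\int_0^{R^2}Z(0,Y)\,dY\qquad\text{satisfies}\qquad-t_*\asymp D .
\]
Let $I=\{t:|t|\le|t_*|/2\}$. For large $j$ this interval contains $[-4L,4L]$. A function on $I$ will be called \emph{slow} if its $b$-th derivative is $O(D^{-b})$ for every $b\ge0$, uniformly in any additional parameters.

Only the points with $x<0$ and $Y=R^2+\zeta$, $-1\le\zeta\le0$, contribute to \eqref{T}. There $Z^s\lesssim R^{-1-\beta}$ and $\pd_xB^s=-\rho\in[-1,-\frac12]$. So for each $t\in I$ and each $(\zeta,s)$ there is exactly one such point with $B^s=t$, and it satisfies $|x|\asymp D$. At fixed $Y$, differentiation in $t$ is $-\rho^{-1}\pd_x$. By \eqref{dtheta} and \eqref{smooth}, the values at this point of
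\[
x/D,\qquad u/R,\qquad\rho,\qquad\theta^s,\qquad J^s
\]
are slow functions of $t$. Moreover, $\theta^s\to\pi a/2$ uniformly as $j\to\infty$. Indeed, $\theta(0,Y)\to\pi a/2$ by \eqref{theta2}, while $|\pd_x\theta|\le1/R$ and $\theta^s-\theta\lesssim Re_j$.

Introduce the increasing function
\[
\tau(u)=B\big(-\sqrt{u^2-R^2},\,R^2\big),\qquad R\le u\le2R .
\]
Its inverse $U(t)$ on $I$ satisfies $U'=|x|/(u\rho)$. Thus $R^\beta U'$ is slow and $R^\beta U'\asymp1$. On a half-circle $dB^s=J^s\,dY/(2x)$ by \eqref{fields}, and $B^s=B$ at $Y=R^2$. Hence, at the point found above,
\[
\tau(u)=t+D^{-1}\gamma_{\zeta,s}(t),\qquad\gamma_{\zeta,s}=D\int_\zeta^0\frac{J^s(x',R^2+\zeta')}{2x'}\,d\zeta',
\]
where $x'=-\sqrt{x^2+\zeta-\zeta'}$. The function $\gamma_{\zeta,s}$ is slow.

Let $M$ be smooth and supported in $|t|\le3L$, and put
\begin{equation}\label{mM}
m(u)=e_j^{-1}R^2M(\tau(u))=R^{6+2\beta}M(\tau(u)).
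\end{equation}
At the points contributing to \eqref{T} we then have $|x|\asymp D$ and $B^s-\tau(u)\lesssim1/D$. So $\T m$ is supported in $|t|\le4L$, and on $I$
\[
(\T m)(t)=\int_0^1\!\!\int_{-1}^0\psi_{\zeta,s}(t)\,M\big(t+D^{-1}\gamma_{\zeta,s}(t)\big)\,\chi(\zeta)\,d\zeta\,ds,
\]
where $\psi_{\zeta,s}=-R^2w(\theta^s)J^s/(2yu\rho)$ is slow. By \eqref{generic}, $\psi_{\zeta,s}$ has constant sign and $|\psi_{\zeta,s}|\asymp1$. The same is true of its mean $\psi=\iint\psi_{\zeta,s}\chi\,d\zeta\,ds$.

{\it Step 3. Inversion.} Taylor's formula gives
\[
\T m=\psi\,(1-\K)M+\mathcal RM,\qquad\K=\sum_{b=1}^{N-1}D^{-b}\psi_b\,\pd_t^b ,
\]
where the $\psi_b$ are slow and
\[
(\mathcal RM)^{(b)}\lesssim D^{-N}\max_{i\le b}\|M^{(N+i)}\|_\infty .
\]
Let $F=E^{(-1)}$. Since $\mu\le L$, the hypothesis on $E$ implies
\begin{equation}\label{F}
|F^{(b)}|\le\mu^{-1}L^b,\qquad|F^{(b-N)}|\le\mu^{-N-1}L^b\qquad(0\le b\le2N^2).
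\end{equation}
Define
\[
M=\sum_{i=0}^{N-1}\K^i(F/\psi)=\sum_{b=0}^{(N-1)^2}D^{-b}c_b\,F^{(b)}.
\]
The coefficients $c_b$ are slow, and $M$ is supported in $|t|\le3L$. Each application of $\K$ improves bounds of the first type in \eqref{F} by the factor $L/D=R^{-\eta}$. Hence $M^{(b)}\lesssim\mu^{-1}L^b$ for $b\le2N+1$, and
\[
\T m-F=\mathcal RM-\psi\,\K^N(F/\psi)
\]
has $b$-th derivative $O(\mu^{-1}R^{-\eta N}L^b)$ for $b\le N+1$. This gives the statement about $G_0=\pd_t(\T m-F)$.

{\it Step 4. The class of $m$.} Since $\tau^{(b)}\lesssim R^\beta(R^\beta/D)^{b-1}$ on the support of $m$, and $LR^\beta=R^{1-\eta}$, the estimate \eqref{m1} follows from \eqref{mM}.

To prove \eqref{m2}, let $|\Phi^{(b)}|\le\lambda^b$ for $b\le N$. Both $\lambda R^{-\beta}$ and $1/D$ are at most $\mu R^{-\eta}$. Therefore
\[
\pd_t^N\big[c_b\,U'\,\Phi(U)\big]\lesssim(\mu R^{-\eta})^N .
\]
Integrating by parts $N$ times and using \eqref{F}, we obtain
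\begin{align*}
\int m\,\Phi\,du&=(-1)^NR^{6+2\beta}\sum_bD^{-b}\int F^{(b-N)}\,\pd_t^N\big[c_b\,U'\,\Phi(U)\big]\,dt\\
&\lesssim R^{6+2\beta}\,L\,\mu^{-1}R^{-\eta N}.
\end{align*}
Since $L\le R$, this is \eqref{m2}.
\end{proof}

\subsection{The Background Operator}

The background operator preserves the range of frequencies. Once the lowest frequency exceeds that of all the earlier ripples, it also gains a power which grows with the dimension.

\begin{lemma}\label{Lback}
Let $m$ be of class $(\Theta,\lambda)$ and let $h=\A^0m$. Then $h$ is smooth and supported in $|t|\le2R$, and the following estimates hold.

\noindent{\rm(i)} $h^{(b)}\lesssim\Theta R^{2+(1-\eta)b}$ for $0\le b\le2N$.

\noindent{\rm(ii)} For every $\varphi\in C_c^\infty(\R)$,
\[
\int h\varphi\,dt\lesssim\Theta R^{3-\eta N}\max_{0\le b\le N}\lambda^{-b}\|\varphi^{(b)}\|_\infty .
\]

\noindent{\rm(iii)} If $\lambda\ge R^{1-\beta^2}$, then $h\lesssim\Theta\big(R^{-(1-\beta^2)(n-1)/2}+R^{2-\eta N}\big)$.
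\end{lemma}

\begin{proof}
The statement about the support holds because $r(2R)\le2R$. Using $Y$ as the parameter on the curve $B^0=t$, we have
\begin{equation}\label{hW}
h(t)=\int_{B^0=t}\W\,m(u)\,dY,\qquad\W=\frac{w(\theta^0)\,J^0}{2yu\rho}.
\end{equation}
As in \eqref{kbound}, $w(\theta^0)/y\lesssim1$, and $J^0\lesssim R$. The derivatives $\pd_x\theta^0=-\rho y/u^2$ and $\pd_xZ^0=-p$ do not involve the earlier ripples. Hence, by \eqref{smooth},
\begin{equation}\label{Wx}
\pd_x^b\W\lesssim R^{-b}\qquad\text{on }\Omega .
\end{equation}

(i) Differentiate \eqref{hW} at fixed $Y$, that is, apply $-\rho^{-1}\pd_x$ to the integrand. The result follows from \eqref{Wx} and \eqref{m1}, since $0\le Y\le4R^2$.

(ii) We may assume that $|\varphi^{(b)}|\le\lambda^b$ for $b\le N$. By \eqref{hW},
\[
\int h\varphi\,dt=\iint_\Omega\varphi(B^0)\,\W\rho\,m(u)\,dx\,dY .
\]
Split the integral by means of $\vartheta(x/R)$. Use the coordinates $(u,Y)$ in the outer part and $(u,x)$ in the middle part. This gives $\int m\,(\Phi_1+\Phi_2)\,du$, where
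\begin{align*}
\Phi_1(u)&=\sum_{\pm x>0}\int\big[1-\vartheta(x/R)\big]\,\varphi(B^0)\,\W\rho\,\frac u{|x|}\,dY,\\
\Phi_2(u)&=\int\vartheta(x/R)\,\varphi(B^0)\,\W\rho\;2u\,dx .
\end{align*}
In $\Phi_1$ we have $|x|\ge R/4$, and differentiation in $u$ is $(u/x)\pd_x$. In $\Phi_2$ we have $Y\ge3R^2/4$, so $\Sigma$ is avoided and $\kappa\asymp R^{-2}$; here differentiation in $u$ is $2u\,\pd_Y$. In both cases the $b$-th derivative of $\W$ is $O(R^{-b})$, and that of $B^0$ is $O(R^{1-b})$ for $b\ge1$. For $\Phi_1$ this follows from \eqref{Wx} and \eqref{dB}, and for $\Phi_2$ from Lemma \ref{Lsymb} and \eqref{dB}. Since $\lambda\ge1/R$, we get $(\Phi_1+\Phi_2)^{(b)}\lesssim R^2\lambda^b$ for $b\le N$. Now apply \eqref{m2}.

(iii) Let $c=\cos\theta^0$ and $\delta=R^{\beta^2-1}$, so that $1/\delta\le\lambda$. By \eqref{dB2}, in the coordinates $(u,t)$,
\[
k^0=-P_\ell(c)\,(1-c^2)^{(n-3)/2}\,\pd_tc,\qquad\pd_uc=\rho\cos\alpha\;\pd_tc,\qquad\pd_tc\le0 .
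\]
Write $k^0=k'+k''$, where $k'=\vartheta((1-c^2)/\delta)\,k^0$.

Suppose that $|t|<r(u)$ and $1-c^2\le\delta$. By \eqref{angles}, $|\cos\alpha|\ge1/2$, and $\cos\alpha$ has the same sign as $c$. So $1-c^2$ increases strictly with $u$. For fixed $t$, the set of such $u$ is therefore an interval, on which $c$ is monotone and varies by at most $\delta$. Hence
\[
\int|k'|\,du\lesssim\delta^{(n-3)/2}\int_{1-c^2\le\delta}|\pd_uc|\,du\le\delta^{(n-1)/2}.
\]
Thus $k'$ contributes $O(\Theta\delta^{(n-1)/2})$ to $h(t)$.

The function $k''$ is smooth in $u\in[R,2R]$. It is the product of $\pd_tc$ and a function of $c$ whose $b$-th derivative is $O(\delta^{-b})$ everywhere and $O(1)$ when $1-c^2\asymp1$. By Lemma \ref{Lsymb}, both on $\Sigma$ and off it,
\[
\pd_u^bk''\lesssim\delta^{-b-1}\le R\lambda^b .
\]
By \eqref{m2}, $k''$ contributes $O(\Theta R^{2-\eta N})$.
\end{proof}

\section{Null Functions}

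\subsection{Iteration over the Shells}

Choose $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$ and $\int t^b\phi\,dt=0$ for $1\le b\le N$. Put $\phi_\lambda(t)=\lambda\phi(\lambda t)$.

\begin{lemma}\label{Lstep}
Let $j$ be sufficiently large, $1/R_{j-1}\le\mu\le R_{j-1}$, and $\lambda=\mu R_j^{\beta-\eta}$. There are linear maps which assign to each $E\in\PP_{j-1}$ a density $m\in C_c^\infty(R_j,2R_j)$, a function $E'\in\PP_j$, and a smooth function $G$ supported in $|t|\le3R_j$, such that
\[
\A m=E-E'+G .
\]
If $\|E\|_{j-1,\mu}\le1$, then
\[
\|m\|_\infty\le R_j^8,\qquad\|E'\|_{j,\lambda}\le R_j^{10},\qquad\|G^{(b)}\|_\infty\le R_j^{b+12-\eta N}\quad(b\le N).
\]
If in addition $\lambda\ge R_j^{1-\beta^2}$, then $\|E'\|_{j,\lambda}\le R_j^{-1/4}$.
\end{lemma}

\begin{proof}
Write $R=R_j$ and note that $1/R\le\lambda\le R$. Take $m$ and $G_0$ from Lemma \ref{Lshell}, let $h=\A^0m$, and put
\[
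E'=-(\phi_R-\phi_\lambda)*h,\qquad G=G_0+(h-\phi_R*h)+\phi_\lambda*h .
\]
Then $\A m=E+G_0+h=E-E'+G$. The kernel $\phi_R-\phi_\lambda$ is supported in $|t|\le1/\lambda$, has bounded $L^1$-norm, and has zero moments of orders $0,\dots,N$. So its $b$-th antiderivative has $L^1$-norm $O(\lambda^{-b})$ for $b\le N+1$, and its $b$-th derivative has $L^1$-norm $O(R^b)$. Hence $E'\in\PP_j$ and $\|E'\|_{j,\lambda}\lesssim\|h\|_\infty$.

The density $m$ is of class $(\Theta,\lambda)$ with $\Theta=CR^{6+2\beta}/\mu\lesssim R^{7+2\beta}$. By Lemma \ref{Lback}(i),(ii), we have $h\lesssim\Theta R^2$ and, for $b\le N$,
\begin{gather*}
(h-\phi_R*h)^{(b)}\lesssim R^{-N}\|h^{(b+N)}\|_\infty\lesssim\Theta R^{b+2-\eta N},\\
(\phi_\lambda*h)^{(b)}\lesssim\Theta R^{3-\eta N}\lambda^{b+1}\le\Theta R^{b+4-\eta N}.
\end{gather*}
Since $2\beta<1$, the constants can be absorbed for large $j$. This gives the first three estimates.

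If $\lambda\ge R^{1-\beta^2}$, then $\mu\ge R^{1-2\beta}$ and $\Theta\lesssim R^{5+4\beta}$. Since $n\ge12$ and $\eta N\ge8$, Lemma \ref{Lback}(iii) yields
\begin{equation}\label{gain}
h\lesssim R^{5+4\beta}\big(R^{-11(1-\beta^2)/2}+R^{-6}\big)\lesssim R^{-1/2+5\beta}.
\end{equation}
As $5\beta<1/4$, the last estimate follows.
\end{proof}

For $E\in\PP_j$ we abbreviate $\|E\|_j=\|E\|_{j,1/R_j}$. For $E\in C^A(\R)$ we put
\[
|E|_A=\max_{0\le b\le A}\ \sup_t\,\la t\ra^{A+2}|E^{(b)}(t)| .
\]

\begin{lemma}\label{Lchain}
There is a number $K\ge1$, depending only on $\nu$, with the following property. Let $A\ge1$ and $\eta N\ge2A+K+15$. For all sufficiently large $j$ there is a linear map $S_j:\PP_j\to C^\infty(0,\infty)$ such that $S_jE$ vanishes for $u\le R_{j+1}$ and
\[
(S_jE)(u)\lesssim R_j^K\,u^{-\nu-2}\,\|E\|_j,\qquad|\A S_jE-E|_A\lesssim R_j^{-1}\|E\|_j .
\]
\end{lemma}

\begin{proof}
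Let $\|E\|_j\le1$. Start with $E_j=E$ and $\mu_j=1/R_j$. For $i>j$, put $\mu_i=\mu_{i-1}R_i^{\beta-\eta}$ and apply Lemma \ref{Lstep} to $E_{i-1}$. This produces $m_i$, $E_i$, and $G_i$ with
\begin{equation}\label{tele}
\A m_i=E_{i-1}-E_i+G_i .
\end{equation}

The lowest frequency catches up with $R_i$ in a bounded number of steps. Indeed, write $\mu_i=R_i^{1-\epsilon_i}$. By \eqref{radii},
\[
\epsilon_j=2,\qquad\epsilon_i=(1-\beta-\eta)\,\epsilon_{i-1}+2\eta .
\]
So $\epsilon_i$ decreases to $2\eta/(\beta+\eta)<\beta^2/4$. Thus there is $k_0=k_0(\beta)$ such that $\mu_i\ge R_i^{1-\beta^2}$ for all $i>j+k_0$.

Let $\Theta_i=\|E_i\|_{i,\mu_i}$. Then $\Theta_i\le R_i^{10}\Theta_{i-1}$ for all $i>j$, and $\Theta_i\le R_i^{-1/4}\Theta_{i-1}$ for $i>j+k_0$. By \eqref{radii},
\[
R_{j+1}R_{j+2}\cdots R_i=(R_i/R_j)^{1/(\beta+\eta)}.
\]
Since $4(\beta+\eta)\le5\beta$ and $R_{j+k_0}\le R_j^{2^{k_0}}$, we obtain
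\[
\Theta_i\le R_{j+k_0}^{11k_0}\,(R_i/R_j)^{-1/(5\beta)}\le R_j^K\,R_i^{-1/(5\beta)}\qquad(i\ge j),
\]
where $K=11k_02^{k_0}+1/(5\beta)$. Now $R_{i-1}\ge R_i^{5/6}$ and $1/(6\beta)=\nu+10$. Consequently,
\[
\|m_i\|_\infty\le R_i^8\Theta_{i-1}\le R_j^KR_i^{-\nu-2},\qquad|G_i|_A\lesssim R_i^{2A+14-\eta N}R_j^K\le R_i^{-1}.
\]

Put $S_jE=\sum_{i>j}m_i$. The terms have disjoint supports in the intervals $(R_i,2R_i)$. Hence the sum is smooth, obeys the required bound, and converges in $L^1$. Since $\|E_i\|_\infty\le\Theta_i\to0$, summation of \eqref{tele} gives $\A S_jE=E+\sum_{i>j}G_i$.
\end{proof}

\subsection{The Range and the Kernel}

Fix an integer $A\ge2K$, and then fix $N$ with $\eta N\ge2A+K+15$. Let $\E$ be the Banach space of functions $E\in C^A(\R)$ with $|E|_A<\infty$. If $\ell\ge1$, we require in addition that $\int E\,dt=0$. For $E\in\E$ put
\[
T_jE=(\phi_{R_j}-\phi_{1/R_j})*\big[\vartheta(\cdot/R_j)\,E\big]\in\PP_j .
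\]

\begin{lemma}\label{Ldec}
Let $|E|_A\le1$ and $\int t^dE\,dt=0$ for $0\le d<A$. Then $T_jE\to E$ uniformly, and
\[
\|T_jE\|_j\lesssim1,\qquad\|T_jE-T_{j-1}E\|_j\lesssim R_{j-1}^{-A}.
\]
\end{lemma}

\begin{proof}
Let $R=R_j$ and $E_c=\vartheta(\cdot/R)E$. The derivatives of $E-E_c$ up to order $A$ are $O(R^{-A-2})$. Also $\int|t|^A|E_c|\,dt\lesssim1$, and $\int t^dE_c\,dt\lesssim R^{d-A-1}$ for $d<A$. Taylor expansion of the kernel to order $A$ therefore gives
\[
(\phi_{1/R}*E_c)^{(b)}\lesssim R^{-A-1-b}\qquad(b\ge0).
\]
The moment conditions on $\phi$ give $(\phi_R*E_c-E_c)^{(b)}\lesssim R^{b-A}$ for $b\le A$. For $b\ge A$ we have $(\phi_R*E_c)^{(b)}\lesssim R^{b-A}$, by putting $A$ derivatives on $E_c$. Thus
\[
(T_jE-E)^{(b)}\lesssim R_j^{b-A}\quad(b\le A),\qquad(T_jE)^{(b)}\lesssim R_j^{b-A}\quad(b\ge A).
\]
Hence $(T_jE)^{(b)}\lesssim R_j^b$ and $(T_jE-T_{j-1}E)^{(b)}\lesssim R_{j-1}^{-A}R_j^b$ for all $b\ge0$. The antiderivatives in the norm $\|\cdot\|_j$ are controlled by the supremum norm, since the supports lie in $|t|\le3R_j$.
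\end{proof}

\begin{proposition}\label{Psurj}
For every $\ell\ge0$, $u_0\ge1$, and $E\in\E$, there is $m\in C^\infty(0,\infty)$ such that $m(u)=0$ for $u\le u_0$, $m(u)=O(u^{-\nu-2})$, and $\A m=E$.
\end{proposition}

\begin{proof}
Take the functions $m_d$ from Lemma \ref{Lmom}. For $E\in\E$ put
\[
m_E=\sum_{d_0\le d<A}\Big(\int t^dE\,dt\Big)\,m_d,\qquad\tilde E=E-\A m_E .
\]
The moments of $\tilde E$ of orders less than $A$ vanish, and $|\tilde E|_A\le C_0|E|_A$, where $C_0$ may depend on $u_0$. Let $j_0$ be large, with $R_{j_0}>u_0$, and define
\[
SE=m_E+S_{j_0}T_{j_0}\tilde E+\sum_{j>j_0}S_j\,(T_j\tilde E-T_{j-1}\tilde E).
\]
The sum is locally finite, so $SE$ is smooth, and it vanishes for $u\le u_0$. Since $R_j\le R_{j-1}^{3/2}$ and $A\ge2K$, the series $\sum_jR_j^KR_{j-1}^{-A}$ converges. By Lemmas \ref{Lchain} and \ref{Ldec}, the series defining $SE$ therefore converges in $L^1$, and $SE=O(u^{-\nu-2})$. The same lemmas give
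\[
|\A SE-E|_A\lesssim C_0\sum_{j\ge j_0}R_j^{-1}\,|E|_A ,
\]
with a constant independent of $j_0$. If $\ell\ge1$, then $\int\A SE\,dt=0$ by Lemma \ref{Lmom}. So $\A S$ maps $\E$ into $\E$, and $\|\A S-\mathrm{Id}\|\le1/2$ when $j_0$ is large. Hence $\A S$ is invertible, and $m=S(\A S)^{-1}E$ has the required properties.
\end{proof}

We can now state the main result. Let $C^\infty_\nu$ be the space of smooth functions on $\R^n$ which are $O(|z|^{-n-\nu})$ at infinity. A function is \emph{$O(n)$-finite} if its rotations span a finite-dimensional space. Radial functions and polynomials are examples.

\begin{theorem}\label{main}
Let $n\ge12$, $\nu\ge1$, and $0<\varepsilon<1$. There is a complete, real-analytic, $O(n)$-invariant metric $g$ on $\R^n$ with
\[
(1-\varepsilon)|dz|^2\le g\le|dz|^2,\qquad-\frac\varepsilon{1+|z|^2}\le\operatorname{sec}<0,
\]
such that every function in $C^\infty_\nu$ is absolutely integrable over every horosphere, and the following statements hold for every ball $\mathcal B$.

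\noindent{\rm(i)} Let $\varphi(\xi,t)=\sum_i\Y_i(\xi)E_i(t)$ be a finite sum, where the $\Y_i$ are spherical harmonics and the $E_i$ are Schwartz functions. If $\int\varphi(\xi,t)\,dt$ is independent of $\xi$, then $\varphi=\HH f$ for some $f\in C^\infty_\nu$ which vanishes on $\mathcal B$. If $\varphi$ is independent of $\xi$, then $f$ can be chosen radial.

\noindent{\rm(ii)} Every smooth $O(n)$-finite function $f_0$ coincides on $\mathcal B$ with a null function $f\in C^\infty_\nu$. If $f_0$ is radial, then $f$ can be chosen radial.

In particular, $\HH$ has an infinite-dimensional kernel in $\bigcap_{1\le p\le\infty}L^p$, and the null functions in $C^\infty_\nu$ are dense in $C^\infty(\R^n)$.
\end{theorem}

\begin{proof}
Take the metric of Lemma \ref{Lmetric}, with $a$ satisfying \eqref{generic} and $12(1-a)\le\varepsilon$. The bounds on $g$ follow from \eqref{geom}, and absolute integrability from Lemma \ref{Lbasic}. Choose $u_0\ge1$ with $\mathcal B\subset\{|z|\le u_0\}$.

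(i) We may assume that the $\Y_i$ are orthogonal. Then $\int E_i\,dt=0$ whenever $\Y_i$ has positive degree. Apply Proposition \ref{Psurj} to $E_i$, with $\ell=\deg\Y_i$, and call the resulting density $m_i$. By \eqref{FH}, the function
\[
f(u\omega)=\sum_i\frac{m_i(u)\,\Y_i(\omega)}{|S^{n-2}|\,u^{n-1}\rho(u^2)}
\]
satisfies $\HH f=\varphi$. It belongs to $C^\infty_\nu$ and vanishes on $\mathcal B$.

(ii) Multiplying by a radial cutoff which equals $1$ on $\mathcal B$, we may assume that $f_0$ has compact support. It is a finite sum of smooth functions of the form $f_i(u)\Y_i(\omega)$. By Lemma \ref{Lbasic}, $\varphi=\HH f_0$ has the form considered in (i), and $\int\varphi\,dt=\int f_0\,d\mathrm{vol}$ is independent of $\xi$. Subtract from $f_0$ the function provided by (i).

The final assertion follows from (ii), since polynomials are dense in $C^\infty(\R^n)$.
\end{proof}

\begin{corollary}\label{cw}
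On the manifold of Theorem \ref{main} there are two distinct rotation-invariant probability measures $\mathsf P_+$ and $\mathsf P_-$, with smooth positive densities and finite moments of all orders less than $\nu$, such that
\[
(B_\xi)_*\mathsf P_+=(B_\xi)_*\mathsf P_-\qquad\text{for all }\xi .
\]
Thus $\mathsf P_+$ and $\mathsf P_-$ agree on every horoball. For $1\le p<\nu$, the horospherical sliced Wasserstein discrepancy of order $p$ is not a distance on this manifold.
\end{corollary}

\begin{proof}
Let $f\in C^\infty_\nu$ be a nonzero real radial null function. By the coarea formula, $\int f\,d\mathrm{vol}=0$, and the image of $f\,d\mathrm{vol}$ under each $B_\xi$ is zero. Take the densities $c_1(1+|z|^2)^{-(n+\nu)/2}\pm c_2f$, where $c_1$ is the normalizing constant and $c_2>0$ is small. The discrepancy of \cite{BDC} is an average over $\xi$ of the Wasserstein distances between the image measures, so it vanishes on this pair.
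\end{proof}

\begin{remark}
The hypothesis $n\ge12$ is essential only in \eqref{gain}, where we need $(n-1)/2>5$. We do not claim that this bound is optimal. Our null functions have unbounded support, and the curvature of our manifolds tends to zero at infinity. The argument does not decide what happens for $3\le n\le11$, for compactly supported functions, or when the curvature is bounded above by a negative constant.
\end{remark}

\end{document}
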